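\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\SL}{\operatorname{SL}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title[Transfer map of the periodic Lorentz gas]{A short proof of the Caglioti-Golse theorem\\ for the two dimensional periodic Lorentz gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the planar periodic Lorentz gas, the transfer map sends the impact parameter at one collision to the scaled length of the next flight and the next impact parameter. Caglioti and Golse [J. Stat. Phys. \textbf{141} (2010), 264--317] proved that, for almost every direction, its logarithmic averages in the obstacle radius converge to an explicit transition probability. We give a short proof of this theorem, with an exceptional set of directions independent of the impact parameter and of the test function. The next obstacle singles out a basis of the rescaled lattice. These bases form an open fundamental domain for $\SL_2(\bZ)$ in $\SL_2(\bR)$, which is a box cut by one inequality, and the transition probability is proportional to the length of its fibers. The only ergodic theorem quoted is Birkhoff's. No continued fractions, exponential sums or equidistribution theorems are used.
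\end{abstract}

\maketitle

\section{The Lorentz gas}

In the model of conduction in metals due to Lorentz \cite{Lorentz}, a point particle flies freely among fixed obstacles and bounces off them elastically. We consider the planar periodic case. The obstacles are the closed disks of radius $r\in(0,\frac12)$ with centers in $\bZ^2$, and the particle travels at unit speed in
$$
Z_r=\{x\in\bR^2\,|\,\operatorname{dist}(x,\bZ^2)>r\}\,.
$$
A typical flight has length of order $1/r$. The Boltzmann-Grad limit consists in letting $r\to0^+$ while measuring lengths on that scale.

For Poisson distributed obstacles this limit leads to a linear Boltzmann equation \cite{Gallavotti}; for periodic obstacles it does not \cite{Golse}. The correct kinetic equation was proposed by Caglioti and Golse \cite{CG08} and derived by Marklof and Str\"ombergsson \cite{MS11}. Its kernel is a transition probability $P(S,h|h')$, which describes the flight that follows a collision with impact parameter $h'$.

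Theorem 2.1 of \cite{CG10} identifies $P$ as an almost everywhere limit and computes it. The proof occupies sections 4--6 of that paper. It combines the three-gap theorem, an ergodic theorem for continued fractions, Farey fractions, estimates resting on Kloosterman sums, and several changes of variables with case distinctions. The purpose of the present note is to prove the same theorem without any of these. The study of the kinetic equation itself, which is the other subject of \cite{CG10}, is not considered here.

Section \ref{S-Main} states the theorem, discusses earlier work and reduces the proof to two lemmas and two propositions. These are established in sections \ref{S-Geom}--\ref{S-Ergo} and put together in section \ref{S-Proof}.

\section{Main Result: The Boltzmann-Grad Limit}
\label{S-Main}

\subsection{The transfer map}

For $\om\in\bS^1$, let $\om^\perp$ be $\om$ rotated by $+\frac\pi2$. For $x\in\partial Z_r$, let $n_x$ be the unit normal pointing into $Z_r$. The impact parameter of the velocity $\om$ at $x$ is $\sin(\widehat{\om,n_x})=n_x\cdot\om^\perp$. It is the same before and after reflection, since reflection changes $\om$ by a multiple of $n_x$.

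A particle leaving the obstacle at the origin with velocity $\om$ and impact parameter $h'\in[-1,1]$ starts from
$$
x=r\left(\sqrt{1-h'^2}\,\om+h'\om^\perp\right).
$$
Let $\tau=\inf\{t>0\,|\,x+t\om\in\partial Z_r\}$, and let $h$ be the impact parameter at $x+\tau\om$. The transfer map is
$$
T_r(h',\om)=(2r\tau,h)\in\bR_+^*\times[-1,1]\,.
$$
It is defined whenever $\om$ has irrational slope, because a half-line with irrational slope is dense modulo $\bZ^2$ (Kronecker's theorem). We write $\wedge$ and $\vee$ for minimum and maximum, $z_+=z\vee0$, and
$$
\zeta=\tfrac12|h+h'|\,,\qquad\eta=\tfrac12|h-h'|\,.
$$

\begin{Thm}\label{T-Main}
There is a set of full measure in $\bS^1$ such that, for every $\om$ in this set, every $h'\in[-1,1]$ and every $\Phi\in C_c(\bR_+^*\times[-1,1])$,
\begin{equation}\label{Limit}
\frac1{|\ln\eps|}\int_\eps^{1/4}\Phi(T_r(h',\om))\frac{dr}r\to\int_0^\infty\!\!\int_{-1}^1\Phi(S,h)P(S,h|h')\,dh\,dS
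\end{equation}
as $\eps\to0^+$. Here $P(\cdot,\cdot|h')$ is the probability density given, for $h\ne h'$, by
\begin{equation}\label{FlaP}
P(S,h|h')=\frac3{\pi^2}\left(1\wedge\frac1{2\eta}\Bigl(\frac2S-1-\zeta+\eta\Bigr)_+\right).
\end{equation}
In particular, when $|h'|\le h$,
\begin{equation}\label{FlaShort}
P(S,h|h')=\frac3{\pi^2}\left(1\wedge\frac1{h-h'}\Bigl(\frac2S-(1+h')\Bigr)_+\right).
\end{equation}
Formula \eqref{FlaP} is equivalent to
\begin{equation}\label{FlaLong}
\begin{aligned}
P(S,h|h')=\frac3{\pi^2S\eta}\Bigl(&(S\eta)\wedge(1-S)_++(S\eta-|1-S|)_+
\\
&+\bigl((S-\tfrac12S\eta)\wedge(1+\tfrac12S\eta)-(\tfrac12S+\tfrac12S\zeta)\vee1\bigr)_+
\\
&+\bigl((S-\tfrac12S\eta)\wedge1-(\tfrac12S+\tfrac12S\zeta)\vee(1-\tfrac12S\eta)\bigr)_+\Bigr)\,.
\end{aligned}
\end{equation}
\end{Thm}

This is Theorem 2.1 of \cite{CG10}, where $P$ appears in the forms \eqref{FlaShort} and \eqref{FlaLong}, except that the null set of directions is now independent of $h'$ and $\Phi$.

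The same density was found by Bykovskii and Ustinov \cite{BU} and by Marklof and Str\"ombergsson \cite{MS10,MS08}. Their limits are weak in $\om$ and involve no average in $r$; such statements do not by themselves give the pointwise limit \eqref{Limit}.

The closest earlier work is that of Marklof and Str\"ombergsson, from which we take two ideas. One is to view the rescaled obstacle centers as a point moving in the space of lattices \cite{MS10}. The other is that a rectangle is free of lattice points as soon as two particular points lie outside it. This test and the coordinates \eqref{Coord} below appear in the proof of Theorem 2 of \cite{MS08}, which refers to \cite{SV} for similar computations. That proof starts from Theorem 4.4 of \cite{MS10}, which expresses the density through a family of measures on the sets of lattices containing a prescribed point. To reach \eqref{Limit} along this route, one would need that theorem, the normalization of Haar measure, the ergodicity of the diagonal flow, a passage from almost every lattice to almost every direction, and control of the discontinuities of the observable.

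Our simplification is to use the two-point test as the \emph{definition of a fundamental domain}. The invariant measure, its total mass, the density $P$ and the required continuity are then all read off one inequality, including in the grazing cases $h'=\pm1$. What remains is a single application of Hopf's classical argument \cite{Hopf}, which gives the statement for almost every direction directly. Related descriptions of the space of lattices by special bases, from which its volume can also be computed, are due to Arnoux \cite{Arnoux} and to Athreya and Cheung \cite{AC}.

\subsection{First points and adapted bases}

Let $G=\SL_2(\bR)$ and $\Gamma=\SL_2(\bZ)$. The set $X$ of lattices $g\bZ^2$, $g\in G$, is identified with $G/\Gamma$. It is a locally compact, second countable Hausdorff space on which $G$ acts continuously, and the projection $G\to X$ is continuous and open. The matrices projecting to $\La$ are those whose columns $(v,w)$ form a basis of $\La$ with $\det(v,w)=1$.

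Fix $h'\in[-1,1]$ and consider the half-strip
$$
\Sigma=(0,\infty)\times[y^-,y^+]\,,\qquad y^\pm=\tfrac12(h'\pm1)\,,\qquad y^-\le0\le y^+\,.
$$
A \emph{first point} of $\La\in X$ is a point of $\La\cap\Sigma$ with smallest abscissa. The link with the billiard is provided by the lattice
$$
\La_r(\om)=\left\{\Bigl(2r\,k\cdot\om,\frac{k\cdot\om^\perp}{2r}\Bigr)\,\Big|\,k\in\bZ^2\right\}\in X\,.
$$

\begin{Lem}\label{L-Billiard}
If $(S,y)$ is a first point of $\La_r(\om)$, then
$$
T_r(h',\om)=(S+\theta,h'-2y)\quad\hbox{ with }|\theta|\le4r^2\,.
$$
\end{Lem}

Call a basis $(v,w)$ with $\det(v,w)=1$ \emph{adapted} if
\begin{itemize}
\item $v$ is in the interior of $\Sigma$;
\item $w$ has positive abscissa and ordinate $>y^+$;
\item $v-w$ has positive abscissa and ordinate $<y^-$.
\end{itemize}

\begin{Lem}\label{L-Basis}
1) If $(v,w)$ is an adapted basis of $\La$, then $v$ is the only first point of $\La$, and $\La$ has no other adapted basis.

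\noindent
2) If $\La$ has no nonzero point on the coordinate axes or on the lines $y=y^\pm$, then $\La$ has an adapted basis.
\end{Lem}

Let $U\subset X$ be the set of lattices with an adapted basis. For $\La\in U$ with first point $(S,y)$, set
$$
\bT(\La)=(S,h'-2y)\,.
$$
Both $U$ and $\bT$ depend on $h'$. Theorem \ref{T-Main} will follow from the next two propositions.

\begin{Prop}\label{P-Law}
There is a $G$-invariant Borel probability measure $\mu$ on $X$ such that, for every $h'\in[-1,1]$, the set $U$ is open with $\mu(U)=1$, the map $\bT$ is continuous on $U$, and the image of $\mu$ under $\bT$ is $P(S,h|h')\,dS\,dh$, with $P$ given by \eqref{FlaP}.
\end{Prop}

\begin{Prop}\label{P-Ergo}
For almost every $\om\in\bS^1$, one has
$$
\lim_{\eps\to0^+}\frac1{|\ln\eps|}\int_\eps^{1/4}f(\La_r(\om))\frac{dr}r=\int_Xf\,d\mu\quad\hbox{ for all }f\in C_c(X)\,.
$$
\end{Prop}

\section{The next obstacle: proofs of Lemmas \ref{L-Billiard} and \ref{L-Basis}}
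\label{S-Geom}

\begin{proof}[Proof of Lemma \ref{L-Billiard}]
The particle moves on the line $z\cdot\om^\perp=rh'$, which we parametrize by $z\cdot\om$. The obstacle centered at $k$ meets this line if and only if $|k\cdot\om^\perp-rh'|\le r$, that is, $k\cdot\om^\perp/2r\in[y^-,y^+]$. It then cuts out a chord, possibly a single point, with midpoint $k\cdot\om$ and half-length at most $r$.

These chords are disjoint, so they come in the same order as their midpoints. The particle starts from the forward end of the chord with $k=0$. The next obstacle is therefore the one with the smallest positive $k\cdot\om$, which corresponds to the first point $(S,y)$. Moreover $|\tau-k\cdot\om|\le2r$, that is, $|2r\tau-S|\le4r^2$. Finally, the collision point $k+rn$ lies on the line, so that $rh'=k\cdot\om^\perp+rh$ and $h=h'-2y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L-Basis}]
1) Write a point of $\La$ as $z=iw+j(v-w)$ with $i,j\in\bZ$, and recall that $y^-\le0\le y^+$. If $i,j\le0$, the abscissa of $z$ is $\le0$. If $i\ge1$ and $j\le0$, its ordinate is $>y^+$. If $i\le0$ and $j\ge1$, its ordinate is $<y^-$. Hence $z\in\Sigma$ forces $i,j\ge1$, and among such points the abscissa is smallest only for $z=v$.

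Thus $\La$ determines $v$. The condition $\det(v,w)=1$ determines $w$ modulo $\bZ v$, and only one such $w$ has abscissa strictly between $0$ and that of $v$.

2) Since $\La$ has no nonzero horizontal vector, the half-line $[1,\infty)\times\{h'/2\}$ is dense modulo $\La$ by Kronecker's theorem. So $\La$ meets $\Sigma$ and has a first point $v=(S,y)$, which is interior to $\Sigma$ by assumption. We have $\si v\in\Sigma$ for all $0<\si<1$. Hence $v$ is primitive, and can be completed to a basis with $\det(v,w)=1$. Adding a multiple of $v$ to $w$, we may write
\begin{equation}\label{Coord}
v=(S,y)\,,\qquad w=\si v+(0,1/S)\,,\qquad v-w=(1-\si)v-(0,1/S)
\end{equation}
with $0\le\si<1$; and $\si\ne0$ because $w$ is not vertical. The abscissae of $w$ and $v-w$ lie in $(0,S)$, so neither point is in $\Sigma$. The first is vertically above $\si v\in\Sigma$, and the second vertically below $(1-\si)v\in\Sigma$. The basis is therefore adapted.
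\end{proof}

\section{Computation of the distribution of the first point:\\ a proof of Proposition \ref{P-Law}}
\label{S-Law}

\subsection{A fundamental domain}

Let $m$ be the Haar measure $da\,db\,dc/|a|$ on the matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$. It is both left and right invariant, since $m(E)$ is twice the Lebesgue measure in $\bR^4$ of the cone $\{\lambda g\,|\,0<\lambda\le1,\ g\in E\}$.

Let $D\subset G$ be the set of adapted bases. It is open, being defined by strict inequalities. By Lemma \ref{L-Basis}, the projection $D\to U$ is a bijection. As it is continuous and open, $U$ is open and $\bT$ is continuous on $U$.

For each $k\in\bZ^2\setminus\{0\}$, the matrices $g$ such that $gk$ lies on a given line form an $m$-null set. So Lemma \ref{L-Basis} also shows that $D$ is a fundamental domain: for $m$-almost every $g$, there is exactly one $\gamma\in\Gamma$ with $g\gamma\in D$. If $D'$ is another Borel set with this property and $E=E\Gamma$ is Borel, right invariance gives
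$$
m(E\cap D)=\sum_{\gamma\in\Gamma}m(E\cap D\cap D'\gamma)=\sum_{\gamma\in\Gamma}m(E\cap D\gamma^{-1}\cap D')=m(E\cap D')\,.
$$
The image $\nu$ of $m|_D$ in $X$ is therefore independent of $h'$. Taking $D'=gD$ and using left invariance shows that $\nu$ is $G$-invariant. It is carried by $U$, and a subset of $X$ is $\nu$-null if and only if its preimage in $G$ is $m$-null.

\subsection{Computation of $P(S,h|h')$}

In the coordinates \eqref{Coord} we have $a=S$, $b=\si S$ and $c=y$. Setting $h=h'-2y$, we get
$$
dm=dS\,dy\,d\si=\tfrac12\,dS\,dh\,d\si\,.
$$
The conditions that $v$ be interior to $\Sigma$ and that $w$ and $v-w$ have positive abscissae read $S>0$, $-1<h<1$ and $0<\si<1$. The two remaining conditions, $\si y+1/S>y^+$ and $(1-\si)y-1/S<y^-$, read
$$
\frac2S>1+h'+\si(h-h')\qquad\hbox{ and }\qquad\frac2S>1-h+\si(h-h')\,.
$$
Since $h'\vee(-h)=\zeta-\frac12(h-h')$, we conclude that
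\begin{equation}\label{Domain}
D=\left\{(S,h,\si)\in\bR_+^*\times(-1,1)\times(0,1)\,\Big|\,\frac2S>1+\zeta+(\si-\tfrac12)(h-h')\right\}.
\end{equation}

To find the total mass we may take $h'=1$. Then $0<y<1$, and the inequality in \eqref{Domain} is $S<1/(1-\si y)$. Therefore
$$
\nu(X)=\int_0^1\!\!\int_0^1\frac{dy\,d\si}{1-\si y}=\sum_{n\ge1}\frac1{n^2}=\frac{\pi^2}6\,,
$$
and we set $\mu=\frac6{\pi^2}\nu$.

Now let $h'$ be arbitrary. In the coordinates \eqref{Domain}, the measure $\mu$ is $\frac3{\pi^2}dS\,dh\,d\si$ and $\bT$ is the projection on $(S,h)$. The density of the image measure is thus $\frac3{\pi^2}$ times the length of the fiber of $D$ over $(S,h)$. As $\si$ runs through $(0,1)$, the right-hand side of the inequality in \eqref{Domain} runs at constant speed through an interval of length $2\eta$ with lower endpoint $1+\zeta-\eta$. For $h\ne h'$, the fiber therefore has length
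$$
1\wedge\frac1{2\eta}\Bigl(\frac2S-1-\zeta+\eta\Bigr)_+\,,
$$
which gives \eqref{FlaP}. \qed

\section{An ergodic theorem for almost every direction:\\ a proof of Proposition \ref{P-Ergo}}
\label{S-Ergo}

We use Birkhoff's theorem in the following form (see for instance \cite{EW}). For a measure preserving flow on a probability space and a bounded measurable function $f$, the forward and the backward time averages of $f$ both converge almost everywhere to the conditional expectation of $f$ on the invariant sets. Ergodicity is not assumed.

Let $a_t=\operatorname{diag}(e^{-t},e^t)$. For real-valued $f\in C_c(X)$ and $g\in G$, put
$$
f^\pm(g)=\limsup_{T\to\infty}\frac1T\int_0^Tf(a_{\pm t}\,g\bZ^2)\,dt\,.
$$
Viewed as functions on $X$, these satisfy $f^+=f^-$ almost everywhere and $\int f^+d\mu=\int f\,d\mu$, by Birkhoff's theorem.

Let $\varphi$ and $\psi$ be the polar angles of the first and second rows of $g$. Together with the length of the first row, they are smooth coordinates on $G$, subject only to $\sin(\psi-\varphi)>0$.

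We claim that $f^+$ depends only on $\psi$. If $g$ and $g'$ have the same $\psi$, then $g'g^{-1}$ is upper triangular with positive diagonal. Thus $g'=\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)a_sg$ for some $u,s\in\bR$, and
$$
a_tg'=\begin{pmatrix}1&ue^{-2t}\\0&1\end{pmatrix}a_{t+s}\,g\,.
$$
Since $f$ is continuous with compact support, $\sup_\La|f(n\La)-f(\La)|\to0$ as $n$ tends to the identity in $G$. Hence $f(a_tg'\bZ^2)-f(a_{t+s}g\bZ^2)\to0$ as $t\to+\infty$, and $f^+(g')=f^+(g)$. The same argument with lower triangular matrices and $t\to-\infty$ shows that $f^-$ depends only on $\varphi$.

Write $f^+=F^+(\psi)$ and $f^-=F^-(\varphi)$. Both functions are $\pi$-periodic, since $g$ and $-g$ define the same lattice. The equality $F^+(\psi)=F^-(\varphi)$ holds almost everywhere on $\{\sin(\psi-\varphi)>0\}$, hence by periodicity for almost every $(\varphi,\psi)$. By Fubini's theorem $F^+$ is almost everywhere constant, and the constant must be $\int f\,d\mu$.

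Apply this to $f$ and to $-f$, and take for $g$ the rotation $g_\om$ with rows $\om$ and $\om^\perp$. We obtain, for almost every $\om$,
$$
\lim_{T\to\infty}\frac1T\int_0^Tf(a_tg_\om\bZ^2)\,dt=\int_Xf\,d\mu\,.
$$
As $C_c(X)$ has a countable subset that is dense for the uniform norm, one null set serves for all $f$. Finally $a_tg_\om\bZ^2=\La_r(\om)$ when $2r=e^{-t}$, and this substitution gives the proposition. \qed

\section{The transition probability: a proof of Theorem \ref{T-Main}}
\label{S-Proof}

\subsection{Proof of the limit \eqref{Limit}}

Let $\om$ have irrational slope and satisfy the conclusion of Proposition \ref{P-Ergo}. These conditions involve neither $h'$ nor $\Phi$. Fix $h'\in[-1,1]$, and write $\langle\,\cdot\,\rangle_\eps$ for the average $\frac1{|\ln\eps|}\int_\eps^{1/4}(\,\cdot\,)\frac{dr}r$.

Let $\Psi\ge0$ be bounded and uniformly continuous on $\bR_+^*\times[-1,1]$. Define $f=\Psi\circ\bT$ on $U$ and $f=0$ elsewhere. By Lemma \ref{L-Billiard},
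$$
\Psi(T_r(h',\om))\ge f(\La_r(\om))-o(1)\quad\hbox{ as }r\to0^+\,,
$$
the inequality being trivial when $\La_r(\om)\notin U$. Since $U$ is open and $\bT$ is continuous, $f$ is lower semicontinuous. It is therefore the increasing limit of a sequence of nonnegative functions $f_n\in C_c(X)$. Propositions \ref{P-Ergo} and \ref{P-Law} give
$$
\liminf_{\eps\to0^+}\,\langle\Psi(T_r(h',\om))\rangle_\eps\ge\sup_n\int_Xf_n\,d\mu=\int_Xf\,d\mu=\iint\Psi(S,h)P(S,h|h')\,dh\,dS\,.
$$
We may assume $\Phi$ real-valued and take $\Psi=\|\Phi\|_\infty\pm\Phi$. Since $\langle1\rangle_\eps\to1$ and $P$ has integral $1$, the two resulting inequalities yield \eqref{Limit}.

\subsection{Proof of formulas \eqref{FlaShort} and \eqref{FlaLong}}

If $|h'|\le h$, then $2\eta=h-h'$ and $\zeta-\eta=h'$, so that \eqref{FlaP} is \eqref{FlaShort}.

For \eqref{FlaLong}, set
$$
N=\tfrac12S\eta\,,\qquad L=S-N\,,\qquad M=\tfrac12S(1+\zeta)\,,\qquad I=[1-N,1+N]\,.
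$$
One has $M\le L$, because $\zeta+\eta=|h|\vee|h'|\le1$. The last two terms in the bracket of \eqref{FlaLong} are the lengths of the intersections of $[M,L]$ with the two halves of $I$. The first two terms add up to $2N$ if $S\le1$ and to $(2N+1-S)_+$ if $S\ge1$; in both cases this is the length of $I\cap[L,\infty)$. The bracket is therefore the length of $I\cap[M,\infty)$, namely $(2N)\wedge(1+N-M)_+$. Dividing by $S\eta=2N$ gives \eqref{FlaP}. \qed

\begin{thebibliography}{99}

\bibitem{Arnoux}
P. Arnoux, \emph{Le codage du flot g\'eod\'esique sur la surface modulaire}, Enseign. Math. \textbf{40} (1994), 29--48.

\bibitem{AC}
J.S. Athreya, Y. Cheung, \emph{A Poincar\'e section for the horocycle flow on the space of lattices}, Int. Math. Res. Not. (2014), 2643--2690.

\bibitem{BU}
V.A. Bykovskii, A.V. Ustinov, \emph{The statistics of particle trajectories in the inhomogeneous Sinai problem for a two-dimensional lattice}, Izv. Math. \textbf{73} (2009), 669--688.

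\bibitem{CG08}
E. Caglioti, F. Golse, \emph{The Boltzmann-Grad limit of the periodic Lorentz gas in two space dimensions}, C. R. Math. Acad. Sci. Paris \textbf{346} (2008), 477--482.

\bibitem{CG10}
E. Caglioti, F. Golse, \emph{On the Boltzmann-Grad limit for the two dimensional periodic Lorentz gas}, J. Stat. Phys. \textbf{141} (2010), 264--317; arXiv:1002.1463.

\bibitem{EW}
M. Einsiedler, T. Ward, \emph{Ergodic Theory with a view towards Number Theory}, Grad. Texts in Math. 259, Springer, London, 2011.

\bibitem{Gallavotti}
G. Gallavotti, \emph{Divergences and the approach to equilibrium in the Lorentz and the wind-tree models}, Phys. Rev. \textbf{185} (1969), 308--322.

\bibitem{Golse}
F. Golse, \emph{On the periodic Lorentz gas and the Lorentz kinetic equation}, Ann. Fac. Sci. Toulouse \textbf{17} (2008), 735--749.

\bibitem{Hopf}
E. Hopf, \emph{Statistik der geod\"atischen Linien in Mannigfaltigkeiten negativer Kr\"ummung}, Ber. Verh. S\"achs. Akad. Wiss. Leipzig \textbf{91} (1939), 261--304.

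\bibitem{Lorentz}
H.A. Lorentz, \emph{Le mouvement des \'electrons dans les m\'etaux}, Arch. N\'eerl. \textbf{10} (1905), 336--371.

\bibitem{MS08}
J. Marklof, A. Str\"ombergsson, \emph{Kinetic transport in the two-dimensional periodic Lorentz gas}, Nonlinearity \textbf{21} (2008), 1413--1422; arXiv:0804.0566.

\bibitem{MS10}
J. Marklof, A. Str\"ombergsson, \emph{The distribution of free path lengths in the periodic Lorentz gas and related lattice point problems}, Ann. of Math. \textbf{172} (2010), 1949--2033.

\bibitem{MS11}
J. Marklof, A. Str\"ombergsson, \emph{The Boltzmann-Grad limit of the periodic Lorentz gas}, Ann. of Math. \textbf{174} (2011), 225--298.

\bibitem{SV}
A. Str\"ombergsson, A. Venkatesh, \emph{Small solutions to linear congruences and Hecke equidistribution}, Acta Arith. \textbf{118} (2005), 41--78.

\end{thebibliography}

\end{document}
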